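\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Imaginary}{Im}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Translations and thin triangles]{Translations, thin triangles, and the Kobayashi metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give short proofs of two theorems of Zimmer. The first says that Gromov hyperbolicity of the Kobayashi metric rules out holomorphic disks in the boundary of a bounded $\Cb$-convex domain of class $C^1$. The second, which is our main concern, says that a weighted homogeneous convex domain $\{\Imaginary(z_0)>F(z)\}$ of finite type away from the origin is Gromov hyperbolic. For the second theorem we show that a large vertical translation divides lengths by four, and we deduce directly that triangles are thin. The argument uses no limits of domains or of geodesics, and nothing about Gromov hyperbolicity beyond its definition.
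\end{abstract}

\maketitle

\section{Introduction}

In this paper we revisit two results on the coarse negative curvature of the Kobayashi distance $K_\Omega$ of a domain $\Omega\subset\Cb^d$. The model case is the unit ball, where $K_\Omega$ comes from a negatively curved Riemannian metric and so is Gromov hyperbolic. Gromov hyperbolicity persists for bounded strongly pseudoconvex domains, by work of Balogh and Bonk~\cite{BB2000}. For smoothly bounded convex domains, Zimmer~\cite{Z2016} showed that it is equivalent to finite type.

In~\cite{Z2017} Zimmer turned to \emph{$\Cb$-convex} open sets, those whose non-empty slices by complex lines are connected and simply connected. He obtained one necessary condition and one sufficient condition. The necessary condition is the following:

\begin{theorem}\label{thm:no_disks}\cite[Theorem 1.4]{Z2017}
Let $\Omega\subset\Cb^d$ be a bounded $\Cb$-convex open set with $C^1$ boundary. If $(\Omega,K_\Omega)$ is Gromov hyperbolic, then there is no non-constant holomorphic map from the unit disk into $\partial\Omega$.
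\end{theorem}

The sufficient condition concerns epigraphs. To a convex function $F:\Cb^d\to\Rb$ we attach a \emph{height} $h:\Cb\times\Cb^d\to\Rb$ and a convex domain:
\begin{align*}
h(z_0,z):=\Imaginary(z_0)-F(z), \qquad \Omega_F:=\{h>0\}\subset\Cb^{d+1}.
\end{align*}
The terminology below is that of~\cite{Z2017}. A convex domain is \emph{$\Cb$-proper} when no complex affine line lies in it. The domain $\Omega_F$ has \emph{finite type away from $0$} when $\zeta\mapsto h(p+\zeta v)$ vanishes to finite order at $\zeta=0$ for all $p\in\partial\Omega_F\setminus\{0\}$ and $v\neq0$. Given weights $\delta_1,\dots,\delta_d>0$, the function $F$ is \emph{$(\delta_1,\dots,\delta_d)$-homogeneous} when $F(t^{\delta_1}z_1,\dots,t^{\delta_d}z_d)=tF(z)$ for all $t>0$ and $z\in\Cb^d$.

\begin{theorem}\label{thm:main}\cite[Theorem 1.6]{Z2017}
Let $F:\Cb^d\to\Rb_{\geq0}$ be convex, $(\delta_1,\dots,\delta_d)$-homogeneous, and $C^\infty$ on $\Cb^d\setminus\{0\}$, with $F(0)=0$. Assume that $\Omega_F$ is $\Cb$-proper and of finite type away from $0$. Then $(\Omega_F,K_{\Omega_F})$ is Gromov hyperbolic.
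\end{theorem}

Zimmer applied Theorem~\ref{thm:main} to $F(z)=\norm{z}$ and took a projective image of the resulting cone. This showed that Theorem~\ref{thm:no_disks} fails without boundary regularity.

We give new proofs of both theorems, independent of each other. The larger saving is in Theorem~\ref{thm:main}. Its original proof rescales a sequence of ever fatter triangles, and it imports from~\cite{Z2016} a series of results on limits of domains, limits of geodesics, endpoints of geodesics, and Gromov products. We replace all of these with one inequality for the quantity
\begin{align*}
M(p;v):=\max_{\abs{\zeta}\leq1}\abs{h(p+\zeta v)-h(p)}, \qquad p,v\in\Cb^{d+1}.
\end{align*}
For $\lambda\geq1$, call $F$ \emph{$\lambda$-doubling} if
\begin{align*}
M(p;8v)\leq\lambda M(p;v) \quad\text{for all } p,v\in\Cb^{d+1}.
\end{align*}
(The factor $8$ is chosen for convenience.) Taylor's theorem shows that the functions in Theorem~\ref{thm:main} are doubling, see Proposition~\ref{prop:doubling}. It then remains to prove:

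\begin{theorem}\label{thm:thin}
Let $F:\Cb^d\to\Rb$ be convex and $\lambda$-doubling, and let $\Omega_F$ be $\Cb$-proper. Then all geodesic triangles in $(\Omega_F,K_{\Omega_F})$ are $\delta$-thin with $\delta=100\log(2\lambda+1)$.
\end{theorem}

Beyond the basic properties of the Kobayashi metric, the proof of Theorem~\ref{thm:main} quotes only the fact that $(\Omega_F,K_{\Omega_F})$ is a proper geodesic space.

\subsection{Polynomial domains}
Theorem~\ref{thm:thin} assumes no homogeneity. By Chebyshev's inequality, the maximum modulus on $[-8,8]$ of a real polynomial of degree at most $m$ is at most $16^m$ times its maximum modulus on $[-1,1]$. Applying this on each real line through $0$ in the $\zeta$-plane shows that a polynomial $F$ of degree at most $m$ is $16^m$-doubling. So we also obtain:

\begin{corollary}
If $F:\Cb^d\to\Rb$ is a convex polynomial of degree $m\geq1$ and $\Omega_F$ is $\Cb$-proper, then all geodesic triangles in $(\Omega_F,K_{\Omega_F})$ are $400m$-thin.
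\end{corollary}

For the local hyperbolicity constant at a convex boundary point, a bound linear in the type is due to Lou, Qiao, H.~Wang, and Zhong~\cite{LQWZ2026}.

\subsection{Earlier proofs and borrowed ideas}
Several other routes to hyperbolicity have appeared since~\cite{Z2017}. Zimmer~\cite{Z2022} characterized it through the limits of the affine images of a convex domain. H.~Wang~\cite{W2022} derived it, for smoothly bounded convex domains of finite type, from an estimate of $K_\Omega$ up to an additive constant.

The work closest to ours is that of T.~Wang and Zimmer~\cite{WZ2024}, who deduce hyperbolicity from uniform expansion of the metric towards the boundary. Part~(2) of Lemma~\ref{lem:translate} is a form of their expansion property. They work in a collar over a compact manifold, split the metric into normal and tangential parts, prove a linear isoperimetric inequality, and appeal to the isoperimetric characterization of hyperbolicity. Sarkar~\cite{S2026} applies their theorem to smoothly bounded $\Cb$-convex domains. Guo and H.~Wang~\cite{GW2026} start from the same estimates and conclude with the Bonk--Heinonen--Koskela theorem on uniform spaces. Our argument moves curves by holomorphic self-maps of the domain. As a result it needs no splitting of the metric, no auxiliary distance, and no hyperbolicity criterion.

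Two further ideas are borrowed. The comparison of a convex function of finite type with its Taylor polynomials along lines is classical, see Bruna, Nagel, and Wainger~\cite{BNW1988} and McNeal~\cite{M1994}. The upward shortcut in~\eqref{eq:shortcut} is familiar from the combinatorial horoballs of Groves and Manning~\cite{GM2008} and from the work of Caprace, Cornulier, Monod, and Tessera~\cite[Section 4]{CCMT2015}.

For Theorem~\ref{thm:no_disks} we keep Zimmer's idea of comparing inward normal rays, together with his lower bound for $K_\Omega$. Translating the given holomorphic disk removes the reduction to affine disks~\cite[Proposition 7]{NPZ2011} and the tangential estimates. An iteration replaces the passage to the edge of a maximal disk. Extensions to Lipschitz boundaries can be found in~\cite[Proposition 4.2]{BGNT2024} and~\cite{S2026}.

\section{Preliminaries}

\subsection{Notation}
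\begin{itemize}
\item $\Delta$ is the open unit disk in $\Cb$.
\item $\norm{\cdot}$ is the Euclidean norm, and $B_r(p)$ is the open Euclidean ball with center $p$ and radius $r$.
\item In a metric space, $[x,y]$ is a geodesic segment from $x$ to $y$, and $\ell(\gamma)$ is the length of a curve $\gamma$, defined as a supremum over partitions. Thus $\ell([x,y])$ is the distance from $x$ to $y$.
\end{itemize}

\subsection{The Kobayashi metric}
For a domain $\Omega$, a point $p\in\Omega$, and a vector $v$, put
\begin{align*}
k_\Omega(p;v)=\inf\{\abs{\xi} : f:\Delta\to\Omega \text{ holomorphic},\ f(0)=p,\ \xi f'(0)=v\}.
\end{align*}
Then $K_\Omega(p,q)$ is the infimum of $\int k_\Omega(\sigma;\sigma')$ over absolutely continuous curves $\sigma$ from $p$ to $q$. Holomorphic maps increase neither $k$ nor $K$. In particular, $k_\Omega(p;v)\leq1/r$ whenever $p+r\Delta v\subset\Omega$.

If $\Omega$ is convex and $\Cb$-proper, then $K_\Omega$ is a complete distance inducing the usual topology~\cite{B1980}. By the Hopf--Rinow theorem~\cite[Proposition I.3.7]{BH1999}, the space $(\Omega,K_\Omega)$ is then proper and geodesic.

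\subsection{Gromov hyperbolicity}
A geodesic polygon is \emph{$\delta$-thin} if each side lies in the closed $\delta$-neighborhood of the union of the others. A proper geodesic space is \emph{Gromov hyperbolic} if there is a $\delta$ for which all its geodesic triangles are $\delta$-thin. Cutting along a diagonal shows that its quadrilaterals are then $2\delta$-thin.

The Morse lemma will be used for Theorem~\ref{thm:no_disks} only.

\begin{theorem}\label{thm:morse}\cite[Theorem III.H.1.7]{BH1999}
Given a Gromov hyperbolic space $X$ and $A\geq1$, there is $H\geq0$ such that the image of each $A$-bi-Lipschitz curve $[a,b]\to X$ is within Hausdorff distance $H$ of each geodesic segment with the same endpoints.
\end{theorem}

\section{A distance estimate on $\Cb$-convex sets}

The next estimate is~\cite[Lemma 3.3]{Z2017}, an integrated form of~\cite[Proposition 1]{NPZ2011}. We recall its short proof.

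\begin{lemma}\label{lem:lower}
Let $\Omega\subset\Cb^d$ be open and $\Cb$-convex. If $p,q\in\Omega$ and $\xi\notin\Omega$ lie on one complex line, then
\begin{align*}
\abs{\log\frac{\norm{p-\xi}}{\norm{q-\xi}}}\leq4K_\Omega(p,q).
\end{align*}
\end{lemma}

\begin{proof}
We use two basic facts about $\Cb$-convex open sets: some complex affine function $a:\Cb^d\to\Cb$ vanishes at $\xi$ and nowhere on $\Omega$, and the image $a(\Omega)$ is a simply connected domain~\cite[Theorems 2.3.9 and 2.3.6]{APS2004}. Koebe's quarter theorem gives $k_{a(\Omega)}(w;1)\geq1/(4\abs{w})$. Hence $\log\abs{a}$ is $4$-Lipschitz for $K_\Omega$. Since the three points are on one complex line, $\abs{a(p)/a(q)}=\norm{p-\xi}/\norm{q-\xi}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:no_disks}}

\textbf{Idea of Proof:} \emph{Normal rays ending on one holomorphic disk stay a bounded distance apart. Hyperbolicity makes the bound uniform, and then the segment between the two endpoints can be prolonged by a fixed factor. Repeating this contradicts the boundedness of $\Omega$.}
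\medskip

Let $\Omega$ be as in Theorem~\ref{thm:no_disks}, with $(\Omega,K_\Omega)$ Gromov hyperbolic. For $x\in\partial\Omega$ write $n_x$ for the inward unit normal and $x_t:=x+tn_x$. As $\partial\Omega$ is compact and $C^1$, there is $\epsilon>0$ with
\begin{align}\label{eq:ball}
B_{t/2}(x_t)\subset\Omega \quad\text{for all } x\in\partial\Omega \text{ and } 0<t\leq\epsilon.
\end{align}
So $k_\Omega(x_t;n_x)\leq2/t$. Together with Lemma~\ref{lem:lower} for $\xi=x$, this shows that each ray $\sigma_x(s):=x+\epsilon e^{-s}n_x$, $s\geq0$, is $4$-bi-Lipschitz. Define an equivalence relation on $\partial\Omega$ by
\begin{align*}
x\sim y \iff \sup_{0<t\leq\epsilon}K_\Omega(x_t,y_t)<\infty.
\end{align*}

\subsection{From disks to rays}

\begin{lemma}\label{lem:disk}
If $\varphi:\Delta\to\partial\Omega$ is holomorphic, then all points of $\varphi(\Delta)$ are equivalent.
\end{lemma}

\begin{proof}
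Let $x=\varphi(\zeta_0)$, and choose a disk $D\subset\Delta$ about $\zeta_0$ on which $\norm{n_{\varphi(\zeta)}-n_x}<1/4$. For $\zeta\in D$ and $y=\varphi(\zeta)$, the point $y+tn_x$ belongs to $B_{t/4}(y_t)$. By~\eqref{eq:ball} it lies in $\Omega$, within Kobayashi distance $1$ of $y_t$. So $\varphi+tn_x$ maps $D$ into $\Omega$, and
\begin{align*}
K_\Omega(x_t,y_t)\leq K_D(\zeta_0,\zeta)+1 \quad\text{for } 0<t\leq\epsilon.
\end{align*}
The class of $\varphi(\zeta)$ is therefore locally constant in $\zeta$, hence constant.
\end{proof}

\subsection{From rays to disks}

\begin{lemma}\label{lem:prolong}
There is $\eta>0$ such that $y+\eta\Delta(y-x)\subset\partial\Omega$ whenever $x\sim y$.
\end{lemma}

\begin{proof}
Let triangles be $\delta$-thin, let $H$ be given by Theorem~\ref{thm:morse} for $A=4$, and let $R$ be the Kobayashi diameter of the compact set $\{x_\epsilon : x\in\partial\Omega\}$. Put $N=2H+2\delta+R$ and $\eta=1/(1+e^{4N})$.

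Suppose $x\sim y$ and fix $t\in(0,\epsilon]$. For large $S$, form a geodesic quadrilateral with vertices $\sigma_y(0),\sigma_y(S),\sigma_x(S),\sigma_x(0)$. The point $y_t$ is within $H$ of the first side, hence within $H+2\delta$ of another side. For large $S$ this cannot be $[\sigma_y(S),\sigma_x(S)]$, which has bounded length and goes to infinity. The two remaining sides are within $H+R$ of $\sigma_x$. So $K_\Omega(x_{t'},y_t)\leq N$ for some $t'\in(0,\epsilon]$.

If $y_t+\zeta(y_t-x_{t'})\notin\Omega$, then Lemma~\ref{lem:lower} gives $\abs{1+\zeta}\leq e^{4N}\abs{\zeta}$, and so $\abs{\zeta}\geq\eta$. Thus
\begin{align*}
\psi_t(\zeta):=y_t+\eta\zeta(y_t-x_{t'})
\end{align*}
maps $\Delta$ into $\Omega$. Fix $\zeta\in\Delta$ and let $t\to0$. Then $y_t$ leaves every $K_\Omega$-bounded set. So do $x_{t'}$ and $\psi_t(\zeta)$, which stay a bounded distance from $y_t$. It follows that $t'\to0$, and that the limit $y+\eta\zeta(y-x)$ of $\psi_t(\zeta)$ lies in $\partial\Omega$.
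\end{proof}

\subsection{The iteration}
If $x\sim y$, then Lemmas~\ref{lem:prolong} and~\ref{lem:disk} give
\begin{align*}
x\sim y\sim y+\tfrac{\eta}{2}(y-x)=x+\left(1+\tfrac{\eta}{2}\right)(y-x).
\end{align*}
By induction, $x+(1+\eta/2)^n(y-x)$ is a boundary point equivalent to $x$ for every $n$. Since $\Omega$ is bounded, $x=y$. By Lemma~\ref{lem:disk}, holomorphic maps $\Delta\to\partial\Omega$ are constant. \qed

\section{Doubling and vertical translations}

\subsection{The doubling inequality}
Smoothness, finite type, and homogeneity enter only in the following proposition. Finite type is needed only at boundary points $(z_0,z)$ with $z\neq0$.

\begin{proposition}\label{prop:doubling}
A function $F$ as in Theorem~\ref{thm:main} is $\lambda$-doubling for some $\lambda\geq1$.
\end{proposition}

\begin{proof}
For $p=(z_0,z)$ and $v=(v_0,w)$, the function
\begin{align*}
g_{z,v}(\zeta):=h(p+\zeta v)-h(p)=\Imaginary(\zeta v_0)-F(z+\zeta w)+F(z)
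\end{align*}
does not involve $z_0$, so we write $M(z;v)$ for $M(p;v)$. If $z\neq0$ and $v\neq0$, then finite type at $(iF(z),z)$ says that $g_{z,v}$ vanishes to finite order at $0$. In particular $M(z;v)>0$. Also $M(0;v)>0$ for $v\neq0$. This is clear if $w=0$, and otherwise it follows from $g_{0,v}(\frac12+\zeta)-g_{0,v}(\frac12)=g_{w/2,v}(\zeta)$. Hence
\begin{align*}
Q(z,v):=M(z;8v)/M(z;v)
\end{align*}
is continuous on $\{v\neq0\}$, and we must show that it is bounded.

Suppose $Q(z_n,v_n)\to\infty$. Multiplying $v_0$ by $t>0$, and the $j$th coordinates of $z$ and $w$ by $t^{\delta_j}$, multiplies $g_{z,v}$ by $t$ and leaves $Q$ unchanged. So we may assume that $\norm{z_n}+\norm{v_n}=1$. Write $v_n=t_nu_n$ with $t_n=\norm{v_n}$, and pass to a subsequence along which $z_n\to z$, $u_n\to u$, and $t_n$ converges. The continuity of $Q$ forces $t_n\to0$. Hence $\norm{z}=1$, and $F$ is smooth near $z$.

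Choose $L$ so that the Taylor polynomial $P$ of order $L$ of $g_{z,u}$ at $0$ is non-zero. The corresponding Taylor polynomials $P_n$ of $g_{z_n,u_n}$ converge to $P$, and
\begin{align*}
g_{z_n,v_n}(\zeta)=g_{z_n,u_n}(t_n\zeta)=P_n(t_n\zeta)+O(t_n^{L+1})
\end{align*}
uniformly for $\abs{\zeta}\leq8$. Let $m_n$ be the largest modulus of a coefficient of $P_n(t_n\zeta)$, as a polynomial in $\zeta$ and $\bar\zeta$. Since $P_n\to P\neq0$, there is $c>0$ with $m_n\geq ct_n^L$ for large $n$. So a subsequence of $g_{z_n,v_n}/m_n$ converges uniformly on $\{\abs{\zeta}\leq8\}$ to a non-zero polynomial $G$. Along this subsequence
\begin{align*}
Q(z_n,v_n)\to\max_{\abs{\zeta}\leq8}\abs{G(\zeta)}\Big/\max_{\abs{\zeta}\leq1}\abs{G(\zeta)}<\infty,
\end{align*}
a contradiction.
\end{proof}

\subsection{Vertical translations}
For the rest of the paper $F$ is as in Theorem~\ref{thm:thin}. We write $\Omega=\Omega_F$, $k=k_\Omega$, and $K=K_\Omega$, and we measure lengths with $K$. Let $\nu=(i,0,\dots,0)$ and
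\begin{align*}
T_s(p):=p+s\nu, \qquad s\geq0.
\end{align*}
Then $h\circ T_s=h+s$. So $T_s$ is a holomorphic self-map of $\Omega$, and it does not increase lengths.

\begin{lemma}\label{lem:translate}
Let $s>0$.
\begin{enumerate}
\item If $p\in\Omega$, then $K(p,T_sp)\leq\log(1+s/h(p))$.
\item If $\gamma$ is a curve in $\Omega$ on which $h\leq s$, then $\ell(T_{\lambda s}\gamma)\leq\frac14\ell(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The disk $T_rp+(h(p)+r)\Delta\nu$ lies in $\Omega$, so $k(T_rp;\nu)\leq1/(h(p)+r)$. Integrating over $0\leq r\leq s$ gives~(1).

For~(2), consider the open set $U=\{p\in\Omega : (\lambda-1)h(p)<\lambda s\}$, which contains $\gamma$. Let $f:\Delta\to\Omega$ be holomorphic with $f(0)=p\in U$, and put $u=f'(0)/2$. Since $\Omega$ is convex,
\begin{align*}
p+\zeta u=\frac{1}{2\pi}\int_0^{2\pi}f(\zeta e^{i\theta})(1+\cos\theta)\,d\theta\in\Omega \quad\text{for } \zeta\in\Delta.
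\end{align*}
(This inclusion is the classical lower bound for $k$ on convex domains~\cite{G1991}.) The numbers $h(p\pm\zeta u)$ are thus positive, and by the concavity of $h$ their sum is at most $2h(p)$. Hence $M(p;u)\leq h(p)$, and doubling gives
\begin{align*}
h(T_{\lambda s}p+8\zeta u)\geq\lambda s+h(p)-\lambda h(p)>0 \quad\text{for } \zeta\in\Delta.
\end{align*}
So $\Omega$ contains a holomorphic disk centered at $T_{\lambda s}p$ with derivative $4f'(0)$. As $f$ was arbitrary,
\begin{align*}
k(T_{\lambda s}p;v)\leq\tfrac14k(p;v) \quad\text{for all } p\in U \text{ and } v\in\Cb^{d+1}.
\end{align*}
If a $K$-ball of radius $3r$ lies in $U$, then almost shortest curves between points of the concentric ball of radius $r$ stay in $U$. So $T_{\lambda s}$ is locally $\frac14$-Lipschitz on $U$, which gives~(2).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop:doubling} it suffices to prove Theorem~\ref{thm:thin}.
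\medskip

\textbf{Idea of Proof:} \emph{A geodesic below height $s$ has bounded length once it is translated by $s$. So two points of height $s$ are close if a few such geodesics connect them. In a triangle, a suitable choice of $s$ produces three such points, and they show that the triangle is thin.}
\medskip

Put $\mu=2\lambda+1$ and $B=2\log\mu$.

\subsection{Translating a geodesic}

\begin{lemma}\label{lem:short}
If $\gamma$ is a geodesic segment on which $h\leq s$, then $\ell(T_s\gamma)\leq6B$.
\end{lemma}

\begin{proof}
By compactness, $h>\mu^{-n}s$ on $\gamma$ for some integer $n\geq0$. We induct on $n$, for all $s$ and $\gamma$ at once. The case $n=0$ is vacuous.

Let $n\geq1$ and $s'=s/\mu$. Suppose first that $\beta$ is a subsegment of $\gamma$ on which $h\leq s'$. By induction $\ell(T_{s'}\beta)\leq6B$. We have $h\leq2s'$ on $T_{s'}\beta$, and $T_s=T_{2\lambda s'}\circ T_{s'}$. So Lemma~\ref{lem:translate}(2) gives
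\begin{align}\label{eq:ends}
\ell(T_s\beta)\leq\tfrac32B.
\end{align}

If $h\leq s'$ on all of $\gamma$ we are done. Otherwise let $a$ and $b$ be the first and last points of $\gamma$ at which $h\geq s'$, and let $[a,b]$ be the part of $\gamma$ between them. By Lemma~\ref{lem:translate}(1), $T_{\lambda s}$ moves each of $a$ and $b$ by at most $\log(1+\lambda\mu)\leq B$. Since $[a,b]$ is a geodesic, Lemma~\ref{lem:translate}(2) gives
\begin{align}\label{eq:shortcut}
K(a,b)\leq2B+\ell(T_{\lambda s}[a,b])\leq2B+\tfrac14K(a,b).
\end{align}
Hence $\ell(T_s[a,b])\leq K(a,b)\leq3B$. Each of the two remaining pieces of $\gamma$ is a single point or lies in $\{h\leq s'\}$, so it satisfies~\eqref{eq:ends}. Adding the three lengths gives $\ell(T_s\gamma)\leq6B$.
\end{proof}

\subsection{Triangles are thin}
Take a geodesic triangle with vertices $x,y,z$ and a point $u\in[x,y]$. Cut the triangle into the three arcs
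\begin{align*}
\alpha_1=[x,u],\qquad \alpha_2=[u,y],\qquad \alpha_3=[y,z]\cup[z,x],
\end{align*}
any two of which share an endpoint. Let
\begin{align*}
s=\min_{j=1,2,3}\ \max_{\alpha_j}h,
\end{align*}
and let $\alpha_m$ attain the minimum. Then $h\leq s$ on $\alpha_m$, with equality at some point $p_m$. For each $j\neq m$, follow $\alpha_j$ from the endpoint it shares with $\alpha_m$ to the first point $p_j$ of height $s$. This point exists because $\max_{\alpha_j}h\geq s$.

These two pieces and $\alpha_m$ form a curve $\alpha$ through $p_1,p_2,p_3$. It lies in $\{h\leq s\}$ and consists of at most four geodesic segments, so $\ell(T_s\alpha)\leq24B$ by Lemma~\ref{lem:short}. By Lemma~\ref{lem:translate}(1), $T_s$ moves each $p_j$ by at most $\log2$. The distance between any two of $p_1,p_2,p_3$ is therefore at most $24B+2\log2\leq25B$. Finally, $u$ lies between $p_1$ and $p_2$ on the geodesic $[x,y]$, so
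\begin{align*}
K(u,p_3)\leq K(p_2,p_1)+K(p_1,p_3)\leq50B=100\log(2\lambda+1).
\end{align*}
Since $p_3\in[y,z]\cup[z,x]$, this proves Theorem~\ref{thm:thin}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
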